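\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\interior}{\operatorname{int}}

\title{A Short Proof of Uniform Coverage\\ for Calibrated Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
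We give a short proof of uniform asymptotic coverage for the calibrated projection confidence intervals of Kaido, Molinari, and Stoye (2019). One argument handles single projections, joint regions, smooth nonlinear functions, and paired moment inequalities. The critical level is asymptotically bounded below by a quantile of a convex function of a Gaussian vector. When this bound is positive, coverage follows from central limit theorems at finitely many parameter values. When it is zero, coverage follows from Kakutani's fixed point theorem.

The original statement needs two corrections, as we show by counterexample. Moment equalities require a continuity condition, and the calibration must be adjusted within $O(n^{-1/2})$ of the boundary of the parameter space. We prove all three parts of the theorem with these corrections. If the critical level is given an arbitrarily small positive floor, neither continuity nor the original eigenvalue condition is needed.
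\end{abstract}

\section{Introduction}\label{sec:intro}

This paper gives a short proof of the main coverage result of \citet[KMS henceforth]{KMS}, their Theorem 3.1.\footnote{Numbering refers to the final version of arXiv:1601.00934, including its Online Appendix. Their Theorem 3.2, on an optimization algorithm, is a separate result that we do not consider.} The result concerns a function $f(\theta)$ of a parameter that is restricted by finitely many moment (in)equalities. Calibrated projection relaxes the studentized sample moment conditions by a critical level $\hat c_n(\theta)$ and reports the range of $f$ over the resulting set. The level is chosen by bootstrapping a linearization of the model, so as to cover $f(\theta)$ rather than the whole vector $\theta$.

The proof in KMS compares random polyhedra and rests on fourteen lemmas (H.1--H.10 and H.14--H.17). These involve almost sure representations of the bootstrap process, Farkas' lemma, the Minkowski--Weyl theorem, determinant bounds for basic solutions of linear programs, and a contraction mapping.

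Our first contribution is to replace this analysis by the study of one function,
\[
T(z)=\min_{\lambda\in K}\max_j\,(z_j+D_j\lambda),
\]
where $K$ collects the local directions that leave $f$ unchanged and the $D_j$ are the gradients of the nearly binding moments. This function is convex and $T(0)\le0$. Hence, for a centered Gaussian vector $Z$, the variable $T(Z)$ has no atom above zero. If the relevant quantile is positive, the constraints can therefore be met with slack, and it is enough to inspect a finite grid in $K$. If the critical level is zero, the sample moment conditions must be solved exactly. The values of $Z$ for which the linearized conditions can be solved form a convex set. Its boundary is negligible, and in its interior Kakutani's theorem solves the nonlinear conditions. We need no functional limit theorem for the bootstrap, no uniform law of large numbers, and no analysis of vertices or ranks.

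Our second contribution is to correct the statement, which is false as printed in two respects. First, its assumptions allow a moment equality that is discontinuous in $\theta$, and coverage can then tend to zero. Second, the interval can undercover when a nuisance parameter is on the boundary of the parameter space, even with linear moments and Gaussian data. We therefore add a continuity condition, which KMS verify in their examples for another purpose. We prove coverage for the unchanged procedure outside a boundary layer of width $O(n^{-1/2})$, and on the entire parameter space once the calibration is adjusted inside that layer.

\textbf{Relation to existing literature.}
We know of no proof of the theorem other than the one in KMS. From it we take the localization, the separate treatment of a zero critical level by a fixed point, and the conclusions of our Lemma \ref{lem:pair}(i), which appear in their Lemma H.9. The reduction to subsequences follows \citet{AG} and \citet{AS}. Minimized moment statistics are central to \citet{BCS}, \citet{BBC}, \citet{ARP}, \citet{Bei}, and \citet{Loh}, who study other procedures. The absence of atoms is an elementary case of results on convex Gaussian functionals in \citet{Tsirelson} and \citet[Theorem 11.1]{DLS}; \citet{GM} use such results for linear programs. That an interiority condition makes solvability stable under perturbation is an idea of \citet{Robinson}. Our positive floor is a variant of the infinitesimal uniformity factor of \citet{AShi}, and shrinking an estimated local parameter space near its boundary is a device used by \citet{CNS}.

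\textbf{Structure of the paper.}
Section \ref{sec:method} defines the procedure. Section \ref{sec:results} states the coverage theorem and the two failures of the printed version, and Section \ref{sec:conclusion} concludes. Appendix \ref{app:ass} lists the assumptions, Appendix \ref{app:proof} contains the whole proof of the theorem, and Appendix \ref{app:examples} works out the counterexamples.

\section{Description of the Method}\label{sec:method}

\subsection{Setup and Definition of the Confidence Set}

The data $X_1,\dots,X_n$ are i.i.d.\ with law $P\in\cP$, and $\theta\in\Theta\subset\R^d$. There are $J_1$ moment inequalities and $J_2$ equalities. We list the inequalities first and split each equality into two opposite inequalities. With $J=J_1+2J_2$, the identified set is
\[
\Theta_I(P)=\{\theta\in\Theta:E_P[m_j(X,\theta)]\le0,\ j=1,\dots,J\}.
\]
Let $\sigma_{P,j}(\theta)$ be the standard deviation of $m_j(X,\theta)$, and let $\bar m_{n,j}(\theta)$ and $\hat\sigma_{n,j}(\theta)$ be its mean and standard deviation under the empirical distribution. Suppressing $\theta$, define
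\[
\gamma_{P,j}=\frac{E_P[m_j]}{\sigma_{P,j}},\qquad
D_{P,j}=\nabla\gamma_{P,j},\qquad
\G_{n,j}=\frac{\sqrt n(\bar m_{n,j}-E_P[m_j])}{\sigma_{P,j}}.
\]
Gradients are row vectors. The three parts of the KMS theorem correspond to three choices of $f$:
\begin{enumerate}[label=(\Roman*),nosep]
\item $f(\theta)=p'\theta$ for a unit vector $p$;
\item $f(\theta)=(p_1'\theta,\dots,p_\ell'\theta)'$ for unit vectors $p_1,\dots,p_\ell$;
\item $f$ is real valued, $\nabla f$ is Lipschitz on $\Theta$, and $\inf_{P\in\cP}\inf_{\theta\in\Theta_I(P)}\|\nabla f(\theta)\|>0$.
\end{enumerate}
Given a critical level $\hat c_n(\theta)\ge0$, put\footnote{We have multiplied through by $\hat\sigma_{n,j}$, so that the set is also defined where a sample variance vanishes. At such points $\hat c_n$ may be given any nonnegative value.}
\begin{equation}\label{eq:Cn}
\cC_n=\{\theta\in\Theta:\sqrt n\,\bar m_{n,j}(\theta)\le\hat c_n(\theta)\hat\sigma_{n,j}(\theta),\ j=1,\dots,J\}.
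\end{equation}
The reported region $CI_n$ is the smallest closed interval containing $f(\cC_n)$, or in case (II) the smallest closed hyperrectangle.

\subsection{Calibration of the Critical Level}

Let $\G^b_{n,j}=\sqrt n(\bar m^b_{n,j}-\bar m_{n,j})/\hat\sigma_{n,j}$, where $\bar m^b_{n,j}$ is the mean in a nonparametric bootstrap sample, and let $P^*$ denote probability given the data. Let $\hat D_n$ estimate $D_P$. Moment selection uses functions $\varphi_j$, a sequence $\kappa_n$, and the statistics
\[
\hat\xi_{n,j}=\kappa_n^{-1}\sqrt n\,\bar m_{n,j}/\hat\sigma_{n,j}\quad(j\le J_1),\qquad \hat\xi_{n,j}=0\quad(j>J_1).
\]
The leading example is hard thresholding, where $\varphi_j(x)$ is $0$ for $x\ge-1$ and $-\infty$ otherwise. Fix $\rho\in[0,\infty)$, let $B^d=[-1,1]^d$, and define
\begin{align}
K_n(\theta)&=\{\lambda\in\rho B^d\cap\sqrt n(\Theta-\theta):\nabla f(\theta)\lambda=0\},\label{eq:Kn}\\
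L_{n,j}(\theta,\lambda)&=\G^b_{n,j}(\theta)+\hat D_{n,j}(\theta)\lambda,\notag\\
T^b_n(\theta)&=\min_{\lambda\in K_n(\theta)}\max_{j\le J}\,\bigl\{L_{n,j}(\theta,\lambda)+\varphi_j(\hat\xi_{n,j}(\theta))\bigr\},\label{eq:Tb}\\
\hat c_n(\theta)&=\inf\{c\ge0:P^*(T^b_n(\theta)\le c)\ge1-\alpha\}.\label{eq:chat}
\end{align}
This is the critical level of KMS, because their bootstrap linear program is feasible at level $c$ exactly when $T_n^b(\theta)\le c$.

\subsection{Paired Inequalities}\label{sec:pairs}

KMS allow $R\ge0$ pairs of inequalities that cannot cross, meaning that $m_j+m_{j+R}\le0$ for $j=1,\dots,R$. We call $j$ and $j+R$ \emph{partners}, and we use the same word for the two halves of an equality. The partner of $j$ is denoted $j^*$, so that $m_j+m_{j^*}\le0$ in both cases.

For $j\le2R$, KMS modify the procedure as follows. Let $\hat\mu_j$ be $\hat\xi_{n,j^*}/(\hat\xi_{n,j}+\hat\xi_{n,j^*})$ truncated to $[0,1]$, with any value in $[0,1]$ if the ratio is undefined. In \eqref{eq:Cn} and \eqref{eq:Tb}, respectively, replace
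\begin{equation}\label{eq:paired}
\hat\sigma_{n,j}\ \text{ by }\ \hat\mu_j\hat\sigma_{n,j}+(1-\hat\mu_j)\hat\sigma_{n,j^*},
\qquad
L_{n,j}\ \text{ by }\ w_jL_{n,j}-(1-w_j)L_{n,j^*}.
\end{equation}
Under hard thresholding, $w_j=0$ if $j>R$ and both $\hat\xi_{n,j}$ and $\hat\xi_{n,j^*}$ are at least $-1$, and $w_j=1$ otherwise. For other selection functions, $w_j=\hat\mu_j$.

\section{Theoretical Results}\label{sec:results}

\subsection{Uniform Asymptotic Coverage}

Let
\[
\Theta_n=\{\theta:\theta+\rho n^{-1/2}B^d\subseteq\Theta\}
\]
be the parameter space with a boundary layer of width $\rho/\sqrt n$ removed.

\begin{theorem}\label{thm:main}
Let $0<\alpha<1$, let $f$ be as in (I), (II), or (III), and impose Assumptions \ref{as:basic}--\ref{as:cont}.
\begin{enumerate}[label=(\alph*)]
\item The procedure of Section \ref{sec:method} satisfies
\[
\liminf_{n\to\infty}\inf_{P\in\cP}\inf_{\theta\in\Theta_I(P)\cap\Theta_n}P\bigl(f(\theta)\in f(\cC_n)\bigr)\ge1-\alpha.
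\]
\item If $K_n(\theta)$ is redefined as $\{0\}$ for $\theta\notin\Theta_n$, then
\[
\liminf_{n\to\infty}\inf_{P\in\cP}\inf_{\theta\in\Theta_I(P)}P\bigl(f(\theta)\in f(\cC_n)\bigr)\ge1-\alpha.
\]
\item If $\hat c_n$ is replaced by $\max\{\hat c_n,\underline c\}$ for a constant $\underline c>0$, then (a) and (b) hold without Assumptions \ref{as:corr}(i) and \ref{as:cont}.
\end{enumerate}
Since $f(\cC_n)\subseteq CI_n$, the same bounds hold for $CI_n$.
\end{theorem}

Assumptions \ref{as:basic}--\ref{as:process} correspond to Assumptions E.1--E.5 of KMS; Remark \ref{rem:compare} gives the exact comparison. Their restrictions $\alpha<1/2$ and, with pairs, $\kappa_n=o(n^{1/4})$ are not needed. As in KMS, no constraint qualification is imposed on $\Theta_I(P)$.

Assumption \ref{as:cont} is the added continuity condition. It is void if there are no equalities or pairs, and also if $J_2\ge d$. Otherwise it follows from Assumption D.1(i) of KMS, which they check for their examples in their Appendix F.1. The rule in (b) amounts to setting $\rho=0$ inside the boundary layer and leaves $\hat c_n$ unchanged elsewhere.

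\begin{remark}\label{rem:linear}
For linear $f$, more can be said about the boundary. Suppose that \eqref{eq:Tb} uses nonempty compact sets $K_n^\dagger(\cdot)$ in place of the sets $K_n(\cdot)$ in \eqref{eq:Kn}. The proof gives uniform coverage over all true values $\theta$ such that
\begin{equation}\label{eq:nest}
K_n^\dagger(\vartheta)\subseteq K_n(\theta)\quad\text{for every }\vartheta\in\theta+K_n(\theta)/\sqrt n.
\end{equation}
The unchanged procedure satisfies \eqref{eq:nest} if $f$ selects a subvector and only coordinates of that subvector are within $\rho/\sqrt n$ of their bounds. Condition \eqref{eq:nest} holds at every $\theta$ under the following rule, which is milder than the one in (b): if $\sqrt n(\Theta-\vartheta)=\prod_k[-a_k,b_k]$, use $\prod_k[-(a_k-\rho)_+,(b_k-\rho)_+]$ in its place in \eqref{eq:Kn}. It also holds at every $\theta$ for the infeasible choice $K_n^\dagger(\vartheta)=K_n(\theta)$, which is the one analyzed in the appendix of KMS.
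\end{remark}

\subsection{Why the Statement Must Be Corrected}

\begin{proposition}\label{prop:fail}
Fix $0<\alpha<1/2$ and $\rho>0$, and use hard thresholding. Each of the following occurs in a model with $d=2$, $f(\theta)=\theta_1$, $R=0$, and $\cP=\{P\}$ that satisfies Assumptions E.1--E.5 of KMS as printed.
\begin{enumerate}[label=(\roman*),nosep]
\item $\Theta_I(P)$ meets the interior of $\Theta$, and $P(\cC_n\neq\emptyset)\to0$ along odd $n$.
\item Assumption \ref{as:cont} holds, $\Theta_I(P)\subset\partial\Theta$, and $\limsup_nP(\cC_n\ne\emptyset)<1-\alpha$.
\end{enumerate}
\end{proposition}

Each example contradicts Theorem 3.1(I) of KMS, and each can be traced to one step of its proof. For (i), Case 3 of their Lemma H.2 deduces a Lipschitz bound on the empirical process from asymptotic equicontinuity, which does not even imply continuous sample paths. For (ii), their Table G.1 and Lemma H.3 calibrate at points $\vartheta$ near the true $\theta$ with the set $\Theta-\theta$, whereas the procedure in their equation (2.11) uses $\Theta-\vartheta$.

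\section{Conclusion}\label{sec:conclusion}

The coverage of calibrated projection comes from the convexity of its linearized problem. Convexity rules out atoms at positive critical levels, and at level zero it reduces exact feasibility to a fixed point theorem. Only the second case uses nonsingular correlation matrices and continuous sample moments. A user who puts a small floor under the critical level and adjusts the calibration next to the boundary obtains uniform coverage without checking either condition.

\appendix

\section{Assumptions}\label{app:ass}

Each condition is imposed for every $P\in\cP$. The positive constants $M,\delta,\epsilon,\omega$ do not depend on $P$. Write $\Theta^\epsilon$ for the closed $\epsilon$-neighborhood of $\Theta$ in $\R^d$.

\begin{assumption}\label{as:basic}
The set $\Theta$ is a product of $d$ nondegenerate compact intervals, and $\Theta_I(P)\ne\emptyset$. For each $j$, we have $0<\sigma_{P,j}(\theta)<\infty$ on $\Theta$ and $E_P\sup_{\theta\in\Theta}|m_j(X,\theta)/\sigma_{P,j}(\theta)|^{2+\delta}\le M$.
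\end{assumption}

\begin{assumption}\label{as:gms}
Each $\varphi_j$ is continuous at $0$ and vanishes there. Also, $\kappa_n\to\infty$ and $\kappa_n/\sqrt n\to0$.
\end{assumption}

\begin{assumption}\label{as:corr}
(i) Let $\theta\in\Theta_I(P)$, and let $\mathcal A\subseteq\{j:\gamma_{P,j}(\theta)\ge-\epsilon\}$ contain no index together with its partner. Then all eigenvalues of the correlation matrix of $(m_j(X,\theta))_{j\in\mathcal A}$ are at least $\omega$.

(ii) For $j\le2R$, the function $m_j$ is defined on $\Theta^\epsilon$, and there
\[
Y_j(\theta)\equiv-\frac{m_j(X,\theta)+m_{j^*}(X,\theta)}{\sigma_{P,j}(\theta)+\sigma_{P,j^*}(\theta)}\ge0.
\]
Moreover, $E_P[Y_j(\theta)^{2+\delta}]\le M$ for $\theta$ within distance $\epsilon$ of $\Theta_I(P)$.
\end{assumption}

\begin{assumption}\label{as:grad}
The derivative $D_P$ exists and is $M$-Lipschitz on $\Theta$, or on $\Theta^\epsilon$ if $R>0$, and $\|D_P\|\le M$ on $\Theta_I(P)$. Also, $\sup_{\theta\in\Theta}\|\hat D_n(\theta)-D_P(\theta)\|\to0$ in probability, uniformly over $\cP$.
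\end{assumption}

Let $Q_P(\theta,\vartheta)=\operatorname{Cov}_P(\G_n(\theta),\G_n(\vartheta))$ and $\varrho_P(\theta,\vartheta)^2=E_P\|\G_n(\theta)-\G_n(\vartheta)\|^2$. Neither depends on $n$.

\begin{assumption}\label{as:process}
The classes $\{m_j(\cdot,\theta)/\sigma_{P,j}(\theta):\theta\in\Theta\}$ are measurable, the family $\{Q_P:P\in\cP\}$ is uniformly equicontinuous on $\Theta^2$, and for every $\eta>0$,
\[
\lim_{s\downarrow0}\limsup_{n\to\infty}\sup_{P\in\cP}P\Bigl(\sup_{\varrho_P(\theta,\vartheta)<s}\|\G_n(\theta)-\G_n(\vartheta)\|>\eta\Bigr)=0.
\]
\end{assumption}

\begin{assumption}\label{as:cont}
Either $J_2\ge d$, or $\theta\mapsto m_j(x,\theta)/\sigma_{P,j}(\theta)$ is continuous on $\Theta$ for every $x$ and every $j$ that has a partner.
\end{assumption}

\begin{remark}\label{rem:compare}
If $R=0$, Assumptions \ref{as:basic}--\ref{as:process} are implied by Assumptions E.1--E.5 of KMS as printed. If $R>0$, the same is true once two points in their Assumption E.3-2 are read as their proof uses them.

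First, a pair enters the eigenvalue condition when either member is nearly binding. The printed index set tests only the first member, which would allow one to exempt an inequality by giving it a slack partner.

Second, KMS state a lower bound on $\sigma_{P,j}$, $j\le R$, on $\Theta_I(P)$, but in their Lemma H.9 they apply it at nearby points as well. Together with their bound on $|m_j+m_{j^*}|$, it makes $Y_j$ bounded near $\Theta_I(P)$. This matters only outside $\Theta$. On $\Theta$, the moment bound in Assumption \ref{as:corr}(ii) already follows from Assumption \ref{as:basic}, since $-Y_j$ is a convex combination of two standardized moments.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{app:proof}

We use the weak law of large numbers, Lindeberg's central limit theorem, the portmanteau theorem, and two facts about convex sets in Euclidean space. The boundary of a convex set has Lebesgue measure zero \citep[see][]{Lang}. A correspondence from a nonempty compact convex set to itself, with closed graph and nonempty convex values, has a fixed point \citep{Kakutani}. If a coverage event is not measurable, the bounds apply to its inner probability.

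\subsection{Main Proof}

\noindent\textbf{Step 1: Localization.}
Let $P_n\in\cP$ and $\theta_n\in\Theta_I(P_n)$, with $\theta_n\in\Theta_n$ in part (a). It suffices to show that every subsequence has a further subsequence along which the lower limit of the coverage probability is at least $1-\alpha$. We may therefore assume that $\theta_n\in\Theta_n$ for all $n$ or for none, and that
\begin{gather*}
Q_{P_n}(\theta_n,\theta_n)\to\Omega,\qquad D_{P_n}(\theta_n)\to D,\qquad\nabla f(\theta_n)\to A\ne0,\\
\gamma_{P_n}(\theta_n)\to g\in(-\infty,0]^J,\qquad\sqrt n\,\gamma_{P_n}(\theta_n)\to h\in[-\infty,0]^J.
\end{gather*}
By Lindeberg's theorem, $Z_n\equiv\G_n(\theta_n)$ converges in law to $Z\sim N(0,\Omega)$.

Put $K=\rho B^d\cap\ker A$ if $\theta_n\in\Theta_n$, and $K=\{0\}$ otherwise. For large $n$ there are nonrandom continuous maps $\psi_n:K\to\Theta$ such that
\begin{equation}\label{eq:chart}
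f(\psi_n(\lambda))=f(\theta_n)\ \text{ on }K,\qquad\sup_{\lambda\in K}\bigl\|\sqrt n(\psi_n(\lambda)-\theta_n)-\lambda\bigr\|\to0.
\end{equation}
If $f$ is linear or $K=\{0\}$, take $\psi_n(\lambda)=\theta_n+\lambda/\sqrt n$. Lemma \ref{lem:chart} covers the remaining case. Thus $f(\theta_n)$ is covered as soon as $\psi_n(\lambda)\in\cC_n$ for some $\lambda\in K$. For each $\lambda\in K$ we also have
\begin{equation}\label{eq:directions}
\sup_{\nu\in K_n(\psi_n(\lambda))}\operatorname{dist}(\nu,K)\to0.
\end{equation}
Indeed, if $\theta_n\notin\Theta_n$, then $K_n(\theta_n)=\{0\}$ by the rule in (b). Otherwise, every limit point of a sequence $\nu_n\in K_n(\psi_n(\lambda))$ lies in $\rho B^d\cap\ker A$.

Define $S_{n,j}(\lambda)=\sqrt n\,\bar m_{n,j}(\psi_n(\lambda))/\sigma_{P_n,j}(\psi_n(\lambda))$, which is $\G_{n,j}+\sqrt n\,\gamma_{P_n,j}$ evaluated at $\psi_n(\lambda)$. Equicontinuity of $Q_P$ gives $\sup_{\lambda\in K}\varrho_{P_n}(\psi_n(\lambda),\theta_n)\to0$. Applying Assumption \ref{as:process} to the first term and a Taylor expansion to the second, we get
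\begin{equation}\label{eq:expand}
S_{n,j}(\lambda)=Z_{n,j}+D_j\lambda+\sqrt n\,\gamma_{P_n,j}(\theta_n)+o_p(1)\quad\text{uniformly on }K.
\end{equation}
Let $\cJ=\{j:h_j>-\infty\}$. For $j\notin\cJ$, \eqref{eq:expand} shows that $\sup_KS_{n,j}<0$ with probability tending to one. Since $\hat c_n\ge0$, these constraints in \eqref{eq:Cn} can be ignored. If $\cJ$ is empty we are done. Otherwise, define
\[
T(z)=\min_{\lambda\in K}\max_{j\in\cJ}\,(z_j+D_j\lambda),\qquad
c^*=\min\{c\ge0:\Pr(T(Z)\le c)\ge1-\alpha\}.
\]
The function $T$ is Lipschitz. It is convex because $K$ is convex, and $T(0)\le0$ because $0\in K$.

\medskip
\noindent\textbf{Step 2: A lower bound on the critical level.}
Fix $\lambda\in K$ and evaluate all functions of $\theta$ at the nonrandom point $\psi_n(\lambda)$. The standardized observations $m_j(X_i,\cdot)/\sigma_{P_n,j}$ are bounded in $L^{2+\delta}$, and their covariance matrix tends to $\Omega$. Hence their sample covariance matrix tends to $\Omega$ in probability, and their largest absolute value is $o_p(\sqrt n)$. In particular, $\hat\sigma_{n,j}/\sigma_{P_n,j}\to1$ in probability. By Lindeberg's theorem applied given the data, the conditional law of $\G^b_n$ converges weakly, in probability, to the law of $Z$.

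We also have $\hat D_n=D+o_p(1)$. For $j\in\cJ$, \eqref{eq:expand} gives $\hat\xi_{n,j}=O_p(1/\kappa_n)$, so $\varphi_j(\hat\xi_{n,j})=o_p(1)$. Deleting the indices outside $\cJ$ can only lower the maximum in \eqref{eq:Tb}. Together with \eqref{eq:directions}, these facts yield
\begin{equation}\label{eq:lower}
T_n^b\ge T(\G_n^b)-o_p(1),\qquad\hat\sigma_{n,j}/\sigma_{P_n,j}\ge1-o_p(1)\quad(j\in\cJ),
\end{equation}
where $o_p$ refers to the joint law of the data and the bootstrap sample. By Lemma \ref{lem:pair}(ii), both bounds remain true after the replacements \eqref{eq:paired}.

Let $0\le c<c'<c^*$. Apply Markov's inequality to the conditional probability that the first remainder in \eqref{eq:lower} exceeds $c'-c$. The portmanteau theorem then gives
\[
P^*(T^b_n\le c)\le P^*(T(\G^b_n)\le c')+o_p(1)\le\Pr(T(Z)\le c')+o_p(1).
\]
As $\Pr(T(Z)\le c')<1-\alpha$, we have $\hat c_n\ge c$ with probability tending to one. Therefore, at $\psi_n(\lambda)$,
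\begin{equation}\label{eq:clower}
\hat c_n\,\hat\sigma_{n,j}/\sigma_{P_n,j}\ge c^*-o_p(1)\qquad(j\in\cJ).
\end{equation}

\medskip
\noindent\textbf{Step 3: The case $c^*>0$.}
Fix $\eta>0$. Choose a finite set $K_0\subseteq K$ so fine that minimizing over $K_0$ instead of $K$ raises $T(z)$ by at most $\eta$, for every $z$. With probability tending to one, the remainders in \eqref{eq:expand} and \eqref{eq:clower} are at most $\eta$ in absolute value at all points of $K_0$. If in addition $T(Z_n)<c^*-3\eta$, then, because $\gamma_{P_n}(\theta_n)\le0$, some $\lambda\in K_0$ satisfies
\[
S_{n,j}(\lambda)\le T(Z_n)+2\eta<c^*-\eta\le\bigl(\hat c_n\hat\sigma_{n,j}/\sigma_{P_n,j}\bigr)(\psi_n(\lambda))\qquad(j\in\cJ).
\]
So $\psi_n(\lambda)\in\cC_n$. By the portmanteau theorem and letting $\eta\downarrow0$, the lower limit of the coverage probability is at least $\Pr(T(Z)<c^*)$.

It remains to exclude an atom at $c^*$. If $T(z)=c^*$ and $0\le s<1$, convexity gives $T(sz)\le sc^*<c^*$. Each ray from the origin thus meets $\{T=c^*\}$ at most once. Write $Z=\Omega^{1/2}W$ with $W$ standard normal. Given $W/\|W\|$, the length $\|W\|$ has a density, so $\Pr(T(Z)=c^*)=0$. Hence $\Pr(T(Z)<c^*)\ge1-\alpha$.

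This also proves (c). With the floor, \eqref{eq:clower} holds with the positive number $\max\{c^*,\underline c\}$ in place of $c^*$, and the present step applies to that number. Assumptions \ref{as:corr}(i) and \ref{as:cont} have not been used.

\medskip
\noindent\textbf{Step 4: The case $c^*=0$.}
We look for $\lambda\in K$ with $S_{n,j}(\lambda)\le0$ for all $j\in\cJ$. Whenever two partners both lie in $\cJ$, select the one with the larger $h_j$, breaking ties arbitrarily. Let $\cE$ be the set of selected indices, and let $\cI$ consist of the indices in $\cJ$ that have no partner in $\cJ$. Then
\begin{equation}\label{eq:opposite}
Z_{j^*}=-Z_j\ \text{ a.s.},\qquad D_{j^*}=-D_j\qquad(j\in\cE).
\end{equation}
This is immediate for equalities and is Lemma \ref{lem:pair}(i) for paired inequalities. Let a tilde denote restriction to the rows in $\cE\cup\cI$, and define the convex sets
\[
V=\{0\}^{\cE}\times(-\infty,0]^{\cI},\qquad F=\{z:z+\tilde D\lambda\in V\text{ for some }\lambda\in K\}.
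\]
By \eqref{eq:opposite}, the events $T(Z)\le0$ and $\tilde Z\in F$ agree almost surely. By Assumption \ref{as:corr}(i), $\tilde Z$ has a density. Since $\partial F$ is null,
\begin{equation}\label{eq:interior}
\Pr(\tilde Z\in\interior F)\ge1-\alpha.
\end{equation}
In particular $F$ has an interior point, which requires $|\cE|\le\dim K<d$. So $J_2<d$, and Assumption \ref{as:cont} makes $S_{n,j}$ continuous on $K$ for $j\in\cE$.

Fix $\eta>0$, and let $F_\eta$ be the open set of those $z$ for which $z+[-\eta,\eta]^{\cE\cup\cI}\subseteq\interior F$. For $j\in\cJ$, put
\[
r_{n,j}(\lambda)=S_{n,j}(\lambda)-h_j-Z_{n,j}-D_j\lambda.
\]
By \eqref{eq:expand}, with probability tending to one, $|r_{n,j}|\le\eta$ on $K$ for all $j\in\cJ$. Suppose that this holds and that $\tilde Z_n\in F_\eta$. Define the continuous map $e$ by $e_j=r_{n,j}$ for $j\in\cE$ and $e_j=\eta$ for $j\in\cI$. The correspondence
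\[
\lambda\mapsto\{\nu\in K:\tilde Z_n+e(\lambda)+\tilde D\nu\in V\}
\]
has closed graph and convex values, and its values are nonempty because $\tilde Z_n+e(\lambda)\in F$. By Kakutani's theorem it has a fixed point $\lambda$. At this point,
\[
S_{n,j}(\lambda)=h_j\le0\quad(j\in\cE),\qquad S_{n,j}(\lambda)\le h_j\le0\quad(j\in\cI).
\]

Only the partners of the indices $j\in\cE$ are left. If $h_j=0$, then $\bar m_{n,j}(\psi_n(\lambda))=0$, and $m_j+m_{j^*}\le0$ gives $S_{n,j^*}(\lambda)\le0$. If $h_j<0$, then $h_{j^*}<0$ by the choice of $\cE$. By \eqref{eq:expand} and \eqref{eq:opposite}, $S_{n,j}+S_{n,j^*}=h_j+h_{j^*}+o_p(1)$ uniformly on $K$. Hence $S_{n,j^*}(\lambda)=h_{j^*}+o_p(1)$, which is negative outside an event of vanishing probability.

The lower limit of the coverage probability is therefore at least
\[
\liminf_nP_n(\tilde Z_n\in F_\eta)\ge\Pr(\tilde Z\in F_\eta).
\]
As $\eta\downarrow0$, the sets $F_\eta$ increase to $\interior F$, and \eqref{eq:interior} completes the proof.\qed

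\medskip
\noindent\textbf{Proof of Remark \ref{rem:linear}.}
Only the choice of $K$ and $\psi_n$ changes. By Blaschke's selection theorem, the uniformly bounded compact convex sets $K_n(\theta_n)$ converge in Hausdorff distance, along a subsequence, to a compact convex set $K$. It satisfies $0\in K\subseteq\ker A$. Put $\psi_n(\lambda)=\theta_n+\Pi_n\lambda/\sqrt n$, where $\Pi_n$ is the nearest point projection onto $K_n(\theta_n)$. Then \eqref{eq:chart} holds, and \eqref{eq:nest} gives \eqref{eq:directions} for $K_n^\dagger$.\qed

\subsection{Auxiliary Lemmas}

Both lemmas use the notation of Step 1. The first is needed only for nonlinear $f$, and the second only for paired inequalities.

\begin{lemma}\label{lem:chart}
In case (III), with $\rho>0$ and $\theta_n\in\Theta_n$, there are continuous maps $\psi_n:K\to\Theta$ satisfying \eqref{eq:chart} for large $n$.
\end{lemma}

\begin{proof}
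On $\rho B^d$, let $f_n(u)=\sqrt n\{f(\theta_n+u/\sqrt n)-f(\theta_n)\}$. Then $f_n(0)=0$ and $\nabla f_n\to A$ uniformly. Choose $\tau_n\to0$ with $\tau_n>\sup_u|f_n(u)-Au|$, and choose a vector $v$ with $Av=1$. For large $n$ and all $\lambda\in K$, the segment
\[
u=(1-\sqrt{\tau_n})\lambda+sv,\qquad|s|\le\tau_n,
\]
lies in $\rho B^d$, and $f_n$ is strictly increasing along it. Since $Au=s$, the function $f_n$ has opposite signs at the two ends. Its unique zero $u_n(\lambda)$ on the segment is bounded and has closed graph, so it is continuous in $\lambda$. It tends to $\lambda$ uniformly. Take $\psi_n(\lambda)=\theta_n+u_n(\lambda)/\sqrt n$.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $j\in\cJ$ with $j\le2R$.
\begin{enumerate}[label=(\roman*),nosep]
\item If $g_{j^*}=0$, then $Z_{j^*}=-Z_j$ a.s., $D_{j^*}=-D_j$, and $\sigma_{P_n,j^*}(\vartheta_n)/\sigma_{P_n,j}(\vartheta_n)\to1$ whenever $\vartheta_n-\theta_n\to0$.
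\item Whatever the value of $g_{j^*}$, the replacements \eqref{eq:paired} preserve \eqref{eq:lower}.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Note that $g_j=0$ because $j\in\cJ$. At $\vartheta_n$, let $a_n=\sigma_{P_n,j}/(\sigma_{P_n,j}+\sigma_{P_n,j^*})$, and let $b_n$ be the correlation of $m_j$ and $m_{j^*}$. Then
\begin{align}
E_{P_n}Y_j(\vartheta_n)&=-a_n\gamma_{P_n,j}(\vartheta_n)-(1-a_n)\gamma_{P_n,j^*}(\vartheta_n),\label{eq:meanY}\\
\operatorname{Var}_{P_n}Y_j(\vartheta_n)&=(2a_n-1)^2+2a_n(1-a_n)(1+b_n).\notag
\end{align}
The mean tends to zero. As $Y_j(\vartheta_n)$ is nonnegative and bounded in $L^{2+\delta}$, H\"older's inequality shows that the variance does too. Hence $a_n\to1/2$ and $b_n\to-1$. This proves the claim about standard deviations and, with $\vartheta_n=\theta_n$, the claim about $Z$.

Now take $\vartheta_n=\theta_n+s_nv$ for $v\in\R^d$, where $s_n\downarrow0$ so slowly that $\gamma_{P_n,j}(\theta_n)$ and $\gamma_{P_n,j^*}(\theta_n)$ are $o(s_n)$. Dividing \eqref{eq:meanY} by $s_n$ and passing to the limit gives $0\le-(D_j+D_{j^*})v/2$. Since $v$ is arbitrary, $D_j+D_{j^*}=0$.

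(ii) Evaluate everything at $\psi_n(\lambda)$ and use the limits established before \eqref{eq:lower}. The replacement subtracts $(1-w_j)(L_{n,j}+L_{n,j^*})$ from $L_{n,j}$.

If $g_{j^*}=0$, part (i) shows that $L_{n,j}+L_{n,j^*}=o_p(1)$ uniformly on $\rho B^d$. It also shows that any weighted average of $\hat\sigma_{n,j}$ and $\hat\sigma_{n,j^*}$ equals $(1+o_p(1))\sigma_{P_n,j}$.

If $g_{j^*}<0$, then $\hat\xi_{n,j^*}\to-\infty$ in probability because $\kappa_n=o(\sqrt n)$, whereas $\hat\xi_{n,j}\to0$. So $\hat\mu_j$ and $w_j$ tend to one in probability. This suffices, since $L_{n,j}+L_{n,j^*}=O_p(1)$ uniformly on $\rho B^d$ and the new standard deviation is at least $\hat\mu_j\hat\sigma_{n,j}$.
\end{proof}

\section{Proof of Proposition \ref{prop:fail}}\label{app:examples}

In both examples $a>0$ is a large constant and $\hat D_n=D_P$. Given the data, each $\G^b_{n,j}(\theta)$ has mean zero and variance one.

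\medskip
\noindent\textbf{(i) A discontinuous equality.}
Let $X$ be uniform on $[0,1]$, let $\Theta=[0,1]\times[-\frac1{4a},\frac1{4a}]$, and take the single equality with
\[
m(X,\theta)=1\{X\le\tfrac12+u\}-\tfrac12,\qquad u=a\theta_2.
\]
Then $\Theta_I(P)=[0,1]\times\{0\}$, and $\gamma_P=u(\frac14-u^2)^{-1/2}$ is smooth near $\Theta$ with $\partial\gamma_P/\partial\theta_2\ge2a$. The moment is bounded, its variance is at least $3/16$, and Donsker's theorem gives equicontinuity. So the assumptions of KMS hold.

With probability tending to one, $0<\hat\sigma_n\le1/2$ on $\Theta$ and $|\bar m_n|\ge1/16$ wherever $|u|>1/8$. On this event, Chebyshev's inequality gives $P^*(|\G^b_n(\theta)|\le\alpha^{-1/2})\ge1-\alpha$ for every $\theta$. Taking $\lambda=0$ shows that $\hat c_n\le\alpha^{-1/2}$, so for large $n$ no point with $|u|>1/8$ lies in $\cC_n$.

Choose $a$ with $2a\rho\ge\alpha^{-1/2}$. If $|u|\le1/8$ and $n$ is large, then $K_n(\theta)=\{0\}\times[-\rho,\rho]$, and any $\G_n^b(\theta)$ of size at most $\alpha^{-1/2}$ can be offset exactly. So $\hat c_n(\theta)=0$, and $\theta\in\cC_n$ requires $\bar m_n(\theta)=0$. This is impossible when $n$ is odd.

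\medskip
\noindent\textbf{(ii) A nuisance parameter on the boundary.}
Let $X=(U_1,U_2)\sim N(0,I_2)$, let $\Theta=[0,1]^2$, and take two inequalities with
\[
m_1=U_1+a\theta_2,\qquad m_2=U_2-a\theta_2.
\]
Then $\Theta_I(P)=[0,1]\times\{0\}$. The correlation matrix is the identity, and $D_P$, $\G_n$, $\G^b_n$, and $\hat\sigma_n$ do not depend on $\theta$. So all the assumptions hold. Put $t=a\sqrt n\,\theta_2$, $r=a\rho\ge1$, and $Z=\G_n\sim N(0,I_2)$. For $s\ge0$, define
\[
H_{s,r}(z)=\min_{-s\le u\le r}\max\{z_1+u,\,z_2-u\}=\max\Bigl\{z_1-s,\ \frac{z_1+z_2}2,\ z_2-r\Bigr\},
\]
allowing $r=\infty$ in this definition. Since $H_{s,r}(z_1+x,z_2+x)=H_{s,r}(z)+x$, the distribution function of $H_{s,r}(Z)$ is continuous and strictly increasing. Let $q_{s,r}$ be its $(1-\alpha)$-quantile, which is positive because $\alpha<1/2$. As $r\to\infty$, $q_{s,r}\to q_s\equiv q_{s,\infty}$. Moreover $q_1<q_0$, because the event $H_{1,\infty}(Z)\le q_0<H_{0,\infty}(Z)$ has positive probability.

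Chebyshev's inequality gives $\hat c_n\le\sqrt{2/\alpha}$. Hence, with probability tending to one, all points of $\cC_n$ have $\theta_2\le1/2$. At such points and for large $n$, we have $T_n^b(\theta)\le H_{\min\{t,r\},r}(\G_n^b)$ because $\varphi_j\le0$. By the bootstrap central limit theorem, uniformly over these points,
\[
\hat c_n(\theta)\le q_{0,r}+o_p(1),\qquad\text{and}\qquad\hat c_n(\theta)\le q_{1,r}+o_p(1)\ \text{ if }t\ge1.
\]
Membership in $\cC_n$ requires $\max\{Z_1+t,Z_2-t\}\le\hat c_n(\theta)+o_p(1)$. Distinguishing $t<1$ from $t\ge1$, we obtain
\[
\limsup_nP(\cC_n\ne\emptyset)\le\Pr\Bigl(H_{0,\infty}(Z)\le q_{0,r},\ \text{and }Z_2\le q_{0,r}+1\text{ or }\tfrac{Z_1+Z_2}2\le q_{1,r}\Bigr).
\]
As $r\to\infty$, the right side tends to
\[
1-\alpha-\Pr\Bigl(Z_2>q_0+1,\ q_1<\tfrac{Z_1+Z_2}2\le q_0\Bigr)<1-\alpha.
\]
The claim follows by fixing $a$ large enough.\qed

\end{document}
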